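\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Beyond $1-1/e$ for Online Bipartite Matching\\ with Decomposable Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider online matching with free disposal in a complete bipartite graph, where each edge weight is the product of a factor for the offline endpoint and a factor for the online endpoint. Charikar, Henzinger and Nguy\~{\^e}n introduced this problem, gave a $0.5664$-competitive algorithm, and showed that no ratio above $0.8$ is possible. Recent work on general edge weights raises the achievable ratio to $0.6$.

We give a $0.6928$-competitive randomized algorithm. This exceeds $1-1/e$, the optimal ratio for unweighted online matching, and also the limit of $0.618$ for deterministic algorithms with decomposable weights. The guarantee holds for each offline vertex separately, and the algorithm needs only the order of the offline factors. For the fractional problem we obtain the ratio $2/e\approx0.7357$. Finally, we lower the upper bound to $0.78$, for both randomized and fractional algorithms.
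\end{abstract}

\section{Introduction}

In online bipartite matching, one side of a graph is given in advance. The vertices of the other side appear one at a time, and each must be assigned on arrival. Karp, Vazirani and Vazirani~\cite{KVV90} proved that the best competitive ratio for unweighted graphs is $1-1/e$. Aggarwal et al.~\cite{AGKM11} extended this to weights on the offline vertices.

For weights on edges, the standard model is that of \emph{free disposal}, due to Feldman et al.~\cite{FKMMP09}. An offline vertex may receive many online vertices and earns the weight of its heaviest edge. The model comes from display advertising, and the greedy algorithm is $1/2$-competitive in it. Ratios approaching $1-1/e$ are possible when offline vertices have large capacities~\cite{FKMMP09}. The optimal ratio for unit capacities is still unknown.

Charikar, Henzinger and Nguy\~{\^e}n~\cite{CHN14} studied complete graphs with \emph{decomposable} weights. Here the offline vertices are machines with speeds, the online vertices are jobs with sizes, and an edge weight is a speed times a size. They obtained the ratio $0.5664$ by randomized doubling. They also proved upper bounds of $(\sqrt5-1)/2\approx0.618$ for deterministic algorithms and $0.8$ for randomized ones. Algorithms for general weights have since caught up: the best ratio reported for them is $0.6$~\cite{FH26}. No such algorithm can pass $1-1/e$ on general inputs. This leaves a natural question: \emph{are decomposable weights easier than unweighted matching, and by how much?}

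\subsection{Our results}

Our main result is a randomized algorithm with competitive ratio $\alpha\approx0.69287$ (Section~\ref{sec:alg}). We prove a stronger statement: for every $i$, the expected load of the $i$th fastest machine is at least $\alpha$ times the $i$th largest job. It follows that decomposable weights are strictly easier than unweighted matching, and that randomization strictly helps for this problem.

The algorithm rests on two ideas. The first is to follow the order statistics of the job sizes. A new job raises them by amounts that add up to at most its own size, and this tells us how to share the job among the machines. Independent random choices then already give $1-1/e$ (Section~\ref{sec:indep}). The second idea is to let each machine request jobs at well-spaced times, so that the job it displaces tends to be small. We choose these times so that the spacing of a fast machine never harms a slower one.

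If jobs may be split, the first idea gives the ratio $2/e$ (Section~\ref{sec:frac}). In the other direction, no randomized or fractional algorithm is $0.78$-competitive (Section~\ref{sec:ub}).

We do not determine the optimal ratio. Our results narrow its range from $[0.6,0.8]$ to $[0.6928,0.78]$. Our algorithms need both the product form and the complete graph, so they do not decide whether $1-1/e$ is achievable for general weights.

\subsection{Related work}

Fahrbach et al.~\cite{FHTZ22} first beat $1/2$ for general weights, using a technique called online correlated selection. Their ratio $0.5086$ was raised to $0.519$ by Gao et al.~\cite{GHHNYZ21} and to $0.5368$ by Blanc and Charikar~\cite{BC21}. Huang, Patton, Yang and Zhao~\cite{HPYZ26} obtained $0.556$. Farhadi and Hajiaghayi~\cite{FH26} obtained $0.556$ concurrently, and report $0.6$ in another version of their preprint.

We borrow two devices from~\cite{BC21,HPYZ26}. One is to give each offline vertex a private arrival process and to favor the arrivals that follow a long gap. The other is to use negative dependence to replace the competitors of a vertex by independent ones. We prove the form of these facts that we need. The scale on which our processes run, the rule for resolving conflicts, and the invariant in the analysis are specific to decomposable weights.

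Our upper bound follows~\cite{CHN14} in using geometrically growing jobs and a random stopping point, but has a continuum of speeds in place of two. For a single machine, the resulting trade-off resembles the one in the randomized buyback problem~\cite{AK09}.

\subsection{Notation and preliminaries}

There are $n$ machines with speeds $s_1\ge\dots\ge s_n>0$. We call machine $k$ \emph{faster} than machine $i$ if $k<i$. Jobs of positive size arrive online, in a sequence fixed independently of the algorithm's random choices. The \emph{load} of a machine is the size of the largest job assigned to it, or $0$ if there is none. The objective is the sum of speed times load. We allow a job to be discarded, since assigning it arbitrarily can only help.

Let $u_i$ be the $i$th largest size seen so far, or $0$ if fewer than $i$ jobs have arrived. The offline optimum is $\sum_i s_iu_i$. Suppose a job of size $w$ arrives and changes $u_i$ to $u_i'$. Machine $i$ is \emph{active} for this job if $u_i'>u_i$, and its \emph{step} is then the interval
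\[
(v_0,v_1]=(u_i/w,\;u_i'/w].
\]
If $k$ is the first index with $u_k<w$, then $u_k'=w$ and $u_i'=u_{i-1}$ for $i>k$. So the steps of a job are adjacent subintervals of $(0,1]$. The fastest active machine has $v_1=1$, and the $v_1$ of every other active machine equals the $v_0$ of the preceding one.

\section{Independent assignments}\label{sec:indep}

We start with a simple algorithm that explains the design of the main one. Let $\alpha_0=1-1/e$. Using fresh randomness for each job, assign it to an active machine with probability
\[
x=\frac{\alpha_0(v_1-v_0)}{1-\alpha_0v_0}.
\]

\begin{theorem}\label{thm:indep}
This algorithm is well defined and has competitive ratio at least $1-1/e$.
\end{theorem}

\begin{proof}
Each $x$ is at most the integral of $\alpha_0/(1-\alpha_0v)$ over the corresponding step. The integral over $(0,1]$ is $-\ln(1-\alpha_0)=1$, so the probabilities sum to at most $1$.

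Let $\ell_i$ be the size of the last job assigned to machine $i$, initially $0$. If $\E[\ell_i]=\alpha_0u_i$ before a job arrives, then afterwards it is $\alpha_0u_i+x(w-\alpha_0u_i)=\alpha_0u_i'$. The load is at least $\ell_i$, and the theorem follows.
\end{proof}

In this proof, an assignment displaces a job of expected size $\alpha_0u_i$. If the machine took jobs only after a quiet period, the displaced job would be smaller, and the same gain would cost less probability. The next algorithm arranges this.

\section{Randomized algorithm}\label{sec:alg}

\begin{definition}
Let $a\approx0.2422$ be the root of $a\,e^{a+1}\bigl(e^{e^{-a}}-1\bigr)=1$ in $(0.242,0.243)$. Put
\[
m=1-e^{-e^{-a}}\approx0.5438,\qquad \alpha=me^a\approx0.69287,\qquad
\lambda=1/a\approx4.129,\qquad r=\lambda/e .
\]
For $v\in[0,1]$, let $p(v)=\alpha/(1-mv)$ and $P(v)=\int_0^vp(x)\,dx$.
\end{definition}

The choice of $m$ gives $P(1)=1$, and the equation for $a$ gives $p(1)=r$. Thus $\alpha\le p(v)\le r$. For a step $(v_0,v_1]$ we write $P_0=P(v_0)$ and $P_1=P(v_1)$.

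Each machine has its own Poisson process of rate $\lambda$ on $[-a,\infty)$, and a position $T$ that starts at $0$. Call a point $x\ge0$ of the process \emph{isolated} if $[x-a,x)$ contains no point. Isolated points have intensity $\lambda e^{-\lambda a}=r$.

When a job arrives, each active machine examines a window $(T,T+\Delta]$, decides whether to \emph{request} the job, and advances $T$ by $\Delta$. \emph{The job goes to the fastest machine that requests it}, and is discarded if there is none. The decision follows one of two rules, in which all coins are independent.

\medskip\noindent\textbf{Short steps} ($v_0\ge e^{-2a}v_1$). Let $\Delta=\ln(v_1/v_0)\le2a$. For $0\le t\le\Delta$, write $v=v_0e^t$ and put
\[
y(t)=P_1-mv+(1-P_1)\min(mv,\alpha v_0),\qquad \kappa(t)=\frac{\alpha v}{y(t)}.
\]
An isolated point at $T+t$ is \emph{marked} with probability $\kappa(t)/r$. The machine requests the job if its window contains a marked point.

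\medskip\noindent\textbf{Long steps} ($v_0<e^{-2a}v_1$). Let $\Delta=a$ and $\hat v=\min(v_1,2e^av_0)$. For $0\le t\le a$, put
\[
q(t)=P_1-P_0-\frac{\alpha\hat v\,(1-e^{t-a})}{1-\alpha v_0},\qquad
\kappa(t)=\frac{q'(t)}{P_1-q(t)},
\]
with $\kappa=0$ if $v_0=0$. A point at $T+t$, isolated or not, is marked with probability $\kappa(t)/\lambda$. The machine also tosses a coin that shows heads with probability $q(0)/P_1$. It requests the job if the coin shows heads or its window contains a marked point.

\medskip
The requests of a machine depend only on the input and on its own randomness. In particular, they do not depend on which earlier requests succeeded.

\begin{theorem}\label{thm:main}
On every job sequence, the expected load of each machine $i$ is at least $\alpha u_i$. Hence the algorithm has competitive ratio at least $\alpha>0.6928$.
\end{theorem}

\subsection{Analysis Outline}

We first show that an active machine requests a job with probability at most $1-P_0/P_1$ (Lemma~\ref{lem:rules}). These bounds telescope, so with probability at least $P_1$ no faster machine requests the job. Next we show that the requests of a machine are negatively dependent over time (Lemma~\ref{lem:neg}). We may therefore analyze each machine on its own, as if every job were free independently with probability $P_1$ (Lemma~\ref{lem:compare}).

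To see where the constants come from, suppose all steps are tiny. The position $T$ then follows $\ln u_i$. At an isolated point, the machine has received nothing while $u_i$ grew by a factor $e^a$. Its conditional expected load is therefore $\alpha e^{-a}u_i=mu_i$. To gain $\alpha\,du_i$, it must receive the job with probability $\alpha\,du_i/(w-mu_i)=p(v)\,dv$. The condition $P(1)=1$ says that each job is used exactly once. The condition $p(1)=r$ says that the fastest machine has enough isolated points.

Long steps break this picture. A machine with $v_0=0$ requests the job with certainty, so the load it acquires is not tied to its Poisson process. On the other hand, a long step earns more than is required. We keep track of this surplus and show that it pays for the missing spacing (Lemmas~\ref{lem:short} and~\ref{lem:long}).

\subsection{Analysis Details}

We regard each Poisson point as carrying its own marking coin, so that it makes sense to delete points and recompute the requests. Deleting all points after a given position can only remove requests.

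We use Mecke's formula~\cite[Theorem~4.1]{LP17} in the following form. Consider a short step. Let $F(t)\ge0$ depend on the points before $T+t$ and on randomness independent of the process. Let $F^\circ(t)$ be its value after the points in $[T+t-a,T+t)$ are deleted. Then
\begin{equation}\label{eq:mecke}
\E\Bigl[\sum_{T+t\text{ marked}}F(t)\Bigr]=\int_0^\Delta\kappa(t)\,\E[F^\circ(t)]\,dt .
\end{equation}
Indeed, points have intensity $\lambda$, the preceding interval is empty with probability $1/e$, and an isolated point is marked with probability $\kappa(t)/r$.

For a long step, define
\[
\sigma=(1-\alpha v_0)(P_1-P_0)-\alpha(v_1-v_0).
\]

\begin{lemma}\label{lem:rules}
Both rules are well defined, and an active machine requests the job with probability at most $1-P_0/P_1$. In a long step, the probability of heads or a mark in $(T,T+t]$ is $q(t)/P_1$, and
\begin{equation}\label{eq:sigma}
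\sigma\ge\frac{mv_1}{2-mv_1}\,\alpha(v_1-\hat v),\qquad 0\le q'(t)\le\lambda P_0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Short steps.} Let $\nu=me^{-a}$ and $\phi(v)=1-v-(1-P(v))(1-\nu v)$. Then $\phi(0)=\phi(1)=0$, and
\[
\phi''(v)=p(v)\Bigl(m\,\frac{1-\nu v}{1-mv}-2\nu\Bigr)<0,
\]
because $m(1-\nu)/(1-m)<0.69$ and $2\nu>0.85$. So $\phi\ge0$ on $[0,1]$. In a short step we have $\min(mv,\alpha v_0)\ge\nu v$ and $P_1\ge P(v)$. Hence
\[
y(t)-(1-m)v=1-v-(1-P_1)\bigl(1-\min(mv,\alpha v_0)\bigr)\ge\phi(v)\ge0 ,
\]
and so $0<\kappa(t)\le\alpha/(1-m)=r$.

Let $Z(t)$ be $P_1$ times the probability of no mark in $(T,T+t]$, with $Z(t)=P_1$ for $t\le0$. Applying \eqref{eq:mecke} to the first mark gives $-Z'(t)=\kappa(t)Z(t-a)$. For $t\le a$ we have $y(t)=P_1(1-mv)$, so
\begin{equation}\label{eq:early}
-Z'(t)=P_1\kappa(t)=vp(v),\qquad Z(t)=P_1-\bigl(P(v)-P_0\bigr).
\end{equation}
For $a<t\le\Delta$, put $G=\alpha(ve^{-a}-v_0)$ and $X=P(ve^{-a})-P_0$. Then $X\ge G\ge0$, $Z(t-a)=P_1-X$, and $y(t)=P_1(1-mv)-(1-P_1)G$. Since $P_1\ge\alpha v_1\ge mv$,
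\[
y(t)-(1-mv)Z(t-a)=(1-mv)X-(1-P_1)G\ge0 .
\]
Thus $-Z'(t)\le vp(v)$ throughout the step. Integrating gives $Z(\Delta)\ge P_0$, which is the claimed bound.

\smallskip\noindent\textbf{Long steps.} Let $\bar v=(v_0+v_1)/2$. Convexity of $p$ gives $P_1-P_0\ge(v_1-v_0)p(\bar v)$, so
\[
\sigma\ge\frac{\alpha m\,(v_1-v_0)\bigl(v_1-(2e^a-1)v_0\bigr)}{2(1-m\bar v)} .
\]
The product $(v_1-v_0)(v_1-(2e^a-1)v_0)$ is nonnegative because $2e^a-1\le e^{2a}$. It is also at least $v_1(v_1-2e^av_0)$, and hence at least $v_1(v_1-\hat v)$. As $\bar v\ge v_1/2$, the first part of \eqref{eq:sigma} follows. Consequently
\[
(1-\alpha v_0)q(0)=\sigma+\alpha(v_1-v_0)-\alpha\hat v(1-e^{-a})\ge\alpha(v_1e^{-a}-v_0)\ge0 .
\]

If $v_0=0$, then $q\equiv P_1$ and the remaining claims are immediate. Otherwise $P_0\ge\alpha v_0$ gives
\[
0\le\frac{q'(t)}{P_0}\le\frac{\hat v}{v_0(1-\alpha v_0)} .
\]
For $v_0\le1/2$ the right side is at most $2e^a/(1-\alpha/2)<4$. For $1/2<v_0<e^{-2a}$ it is at most $2/(1-\alpha/2)<4$, since $v(1-\alpha v)$ increases on this range. So $q'\le\lambda P_0$, and $\kappa\le\lambda$ because $P_1-q\ge P_0$. Finally, the marks form a Poisson process of intensity $\kappa$. The probability of tails and no mark in $(T,T+t]$ is therefore
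\[
\Bigl(1-\frac{q(0)}{P_1}\Bigr)\exp\Bigl(-\int_0^t\kappa\Bigr)=1-\frac{q(t)}{P_1},
\]
which equals $P_0/P_1$ at $t=a$.
\end{proof}

\begin{lemma}\label{lem:neg}
Let $R$ be the indicator that a machine requests a given job. If $f\ge0$ is a nondecreasing function of the machine's earlier request indicators, then $\E[fR]\le\E[f]\,\E[R]$.
\end{lemma}

\begin{proof}
If the machine is inactive or the step is long, then $R$ is independent of $f$. For a short step, we decompose the event $R=1$ according to the last mark in the window. Given a point at $T+t$, the later marks depend only on the later points. Let $g(t)$ be the conditional probability that there is no later mark in the window. Mecke's formula gives
\[
\E[fR]=\int_0^\Delta\kappa(t)g(t)\,\E[f^\circ(t)]\,dt,\qquad
\E[R]=\int_0^\Delta\kappa(t)g(t)\,dt,
\]
where $f^\circ(t)$ is the value of $f$ after all points from $T+t-a$ onwards are deleted. Since $f^\circ(t)\le f$, the lemma follows.
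\end{proof}

Now fix a machine $i$. In its \emph{independent model}, the machine makes requests as before. Each job for which it is active is \emph{free} with probability $P_1$, independently of everything else. The machine receives exactly the free jobs that it requests.

\begin{lemma}\label{lem:compare}
The expected load of machine $i$ under the algorithm is at least its expected load in the independent model.
\end{lemma}

\begin{proof}
Call a job \emph{blocked} if a faster machine requests it. Let $S$ be a set of jobs for which machine $i$ is active, and write $P_{1,j}$ for its value of $P_1$ at job $j$. We claim that
\begin{equation}\label{eq:blocked}
\Pr[\text{all jobs in $S$ are blocked}]\le\prod_{j\in S}(1-P_{1,j}).
\end{equation}
Let $j$ be the last job in $S$, and let $f$ be the indicator that all other jobs in $S$ are blocked. Let $R_k$ be the indicator that machine $k$ requests $j$. The machines use independent randomness, and $f$ is nondecreasing in the earlier requests of each. Apply Lemma~\ref{lem:neg} to one machine at a time, conditioning on the others. This gives
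\[
\E\Bigl[f\prod_{k<i}(1-R_k)\Bigr]\ge\E[f]\prod_{k<i}(1-\E[R_k])\ge\E[f]\,P_{1,j}.
\]
The last inequality uses Lemma~\ref{lem:rules}, the adjacency of the steps, and $P(1)=1$. So the left side of \eqref{eq:blocked} is at most $\E[f](1-P_{1,j})$, and the claim follows by induction.

Condition on the randomness of machine $i$, which is independent of blocking. For $\theta\ge0$, let $S$ be the set of requested jobs larger than $\theta$. The left side of \eqref{eq:blocked} is the probability that the load is at most $\theta$ under the algorithm. The right side is the same probability in the independent model. Integrating the complementary probabilities over $\theta$ proves the lemma.
\end{proof}

From now on we work in the independent model and drop the index $i$. Let $L$ be the current load. For $0\le\tau\le a$, let $L^\tau$ be the load that results when the points in $(T-\tau,T]$ are deleted. Define the \emph{surplus} $D=\E[L]-\alpha u$. We prove that whenever $u>0$,
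\begin{equation}\label{eq:inv}
\begin{gathered}
D\ge0,\qquad\text{and}\qquad
\E[\min(L^\tau,z)]\le\alpha ue^{-\tau}+e^{\lambda\tau}D\,\frac{z}{ue^{a-\tau}}\\
\text{for all $\tau\in[0,a]$ and $z\ge ue^{a-\tau}$.}
\end{gathered}
\end{equation}
When $D=0$, this is the spacing property from the outline. The truncation at $z$ reflects the fact that an old load, however large, cancels at most $z$ of the gain from a new job of size $z$.

In the next two proofs, $L$, $L^\tau$, $D$, $T$ and $u$ refer to the state before a job of size $w$ arrives. We write $u'$ and $D'$ for the new values of $u$ and $D$. For $0\le t\le\Delta$, let $M(t)$ be the load after the job if the points beyond $T+t$ are deleted. For $\tau\le\Delta$, the new value of $L^\tau$ is $M(\Delta-\tau)$.

\begin{lemma}\label{lem:short}
A short step preserves \eqref{eq:inv}.
\end{lemma}

\begin{proof}
Let $C(t)=\E[M(t)]-\alpha ue^t$, so that $C(0)=D$ and $C(\Delta)=D'$. We show that $e^{\lambda t}C(t)$ is nondecreasing. We use twice the following observation. If
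\begin{equation}\label{eq:decay}
C'(t)\ge-\lambda e^{-\lambda(t-t_0)}C(t_0)
\end{equation}
on an interval starting at $t_0$, then integration gives $C(t)\ge e^{-\lambda(t-t_0)}C(t_0)$. Hence $C'+\lambda C\ge0$ on that interval.

The load increases by $(w-L)^+$ at the first mark, provided the job is free. For $t\le\min(a,\Delta)$, equations \eqref{eq:mecke} and \eqref{eq:early} give
\[
\frac{d}{dt}\E[M(t)]=vp(v)\,\E[(w-L^{a-t})^+] .
\]
Apply \eqref{eq:inv} with $\tau=a-t$ and $z=w\ge ue^t$. Since $ue^t=vw$, we obtain
\[
\E[(w-L^{a-t})^+]\ge w(1-mv)-e^{1-\lambda t}D/v .
\]
Now $vp(v)\,w(1-mv)=\alpha ue^t$ and $e\,p(v)\le\lambda$. So \eqref{eq:decay} holds with $t_0=0$.

For $a<t\le\Delta$, deleting the points in $[T+t-a,T+t)$ leaves $L$ unchanged. A mark at $T+t$ is the first one exactly when $(T,T+t-a]$ contains none. Therefore
\begin{align*}
\frac{d}{dt}\E[M(t)]
&=\kappa(t)\Bigl(P_1\,\E[(w-L)^+]-\E[M(t-a)]+\E[L]\Bigr)\\
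&\ge\kappa(t)\Bigl(P_1w+(1-P_1)\alpha u-\E[M(t-a)]\Bigr)
=\alpha ue^t-\kappa(t)\,C(t-a).
\end{align*}
As $t-a\le a$, the first part gives $0\le C(t-a)\le e\cdot e^{-\lambda(t-a)}C(a)$. Since $\kappa\le\lambda/e$, inequality \eqref{eq:decay} holds with $t_0=a$.

We conclude that $D'\ge e^{-\lambda\Delta}D\ge0$. For $\tau\le\min(a,\Delta)$,
\[
\E[M(\Delta-\tau)]=\alpha u'e^{-\tau}+C(\Delta-\tau)\le\alpha u'e^{-\tau}+e^{\lambda\tau}D',
\]
which implies the required bound. For $\Delta<\tau\le a$, the new $L^\tau$ is the old $L^{\tau-\Delta}$. The bound then follows from \eqref{eq:inv} at $\tau-\Delta$, because $u'=ue^\Delta$ and $D\le e^{\lambda\Delta}D'$.
\end{proof}

\begin{lemma}\label{lem:long}
If $D\ge0$ before a long step, then \eqref{eq:inv} holds after it.
\end{lemma}

\begin{proof}
Write $t=a-\tau$ and put $\epsilon(\tau)=\sigma+\alpha(v_1-\hat v)(1-e^{-\tau})$. The definitions of $q$ and $\sigma$ give
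\[
\alpha v_0+(1-\alpha v_0)q(t)=\alpha v_1e^{-\tau}+\epsilon(\tau).
\]
Since $v_0\le v_1e^{-\tau}$, we have $0\le\epsilon(\tau)\le q(t)$.

By Lemma~\ref{lem:rules}, the new job is counted in $M(t)$ with probability $q(t)$, and this event is independent of $L$. Let $B=\E[(L-w)^+]$. Then $\E[(w-L)^+]=w(1-\alpha v_0)-D+B$, so
\[
\E[M(t)]=\alpha u'e^{-\tau}+w\,\epsilon(\tau)+C(t),\qquad\text{where}\quad C(t)=(1-q(t))D+q(t)B .
\]
In particular, $D'=w\sigma+C(a)\ge0$. By \eqref{eq:sigma} we have $0\le q'\le\lambda P_0\le\lambda(1-q)$. Hence $C(t)\le e^{\lambda\tau}C(a)$.

Fix $z\ge u'e^{a-\tau}$ and put $\zeta=z/(u'e^{a-\tau})\ge1$. As $M(t)\ge w$ with probability at least $q(t)\ge\epsilon(\tau)$,
\[
\E[\min(M(t),z)]\le\E[M(t)]-\epsilon(\tau)(w-z)^+
=\alpha u'e^{-\tau}+C(t)+\epsilon(\tau)\min(w,z).
\]
Let $\eta=\min(1,v_1e^a)$, so that $\min(w,z)\le\eta w\zeta$. It remains to prove $\eta\,\epsilon(\tau)\le e^{\lambda\tau}\sigma$, since the last two terms above are then at most $e^{\lambda\tau}D'\zeta$ in total.

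Put $x=\lambda\tau$. Using $1-e^{-\tau}\le ax$, the bound \eqref{eq:sigma}, and $\eta/v_1\le e^a$, we get
\[
\eta\,\epsilon(\tau)\le\sigma\Bigl(\eta+x\Bigl(\frac{2ae^a}{m}-a\eta\Bigr)\Bigr)
\le\sigma\bigl(\eta+x(1.14-0.24\,\eta)\bigr).
\]
The linear inequality $1.14-0.24\,\eta\le\eta+(1-\eta)e$ holds at $\eta=0$ and $\eta=1$, and hence in between. Therefore
\[
\eta\,\epsilon(\tau)\le\sigma\bigl(\eta(1+x)+(1-\eta)\,ex\bigr)\le\sigma e^x ,
\]
because $e^x\ge1+x$ and $e^x\ge ex$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Initially $u=L=D=0$. The first step of a machine has $v_0=0$, so it is long. Lemmas~\ref{lem:short} and~\ref{lem:long} show that \eqref{eq:inv} holds after every step, and nothing changes while the machine is inactive. Thus $\E[L]\ge\alpha u_i$ in the independent model. By Lemma~\ref{lem:compare}, the same holds for the algorithm. Multiplying by $s_i$ and summing over $i$ gives the competitive ratio.
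\end{proof}

\section{Fractional algorithm}\label{sec:frac}

In the fractional problem, a job may be divided among machines in fractions that sum to at most $1$. A machine keeps the most valuable unit of what it has received. If it received a fraction $x_j$ of job $j$, of size $w_j$, then by linear programming duality its load is
\begin{equation}\label{eq:frac}
\max\Bigl\{\sum_jy_jw_j:\ 0\le y_j\le x_j,\ \sum_jy_j\le1\Bigr\}
=\min_{\theta\ge0}\Bigl(\theta+\sum_jx_j(w_j-\theta)^+\Bigr).
\end{equation}

Write each $v\in[0,1]$ uniquely as $v=(1-\tau)e^\tau$ with $\tau\in[0,1]$, and set $\pi(v)=2e^{-\tau}$. Then $\int_0^1\pi(v)\,dv=\int_0^12\tau\,d\tau=1$. Our algorithm gives each active machine the fraction $\int_{v_0}^{v_1}\pi(v)\,dv$ of the job.

\begin{theorem}\label{thm:frac}
The fractional algorithm gives every machine $i$ a load of at least $(2/e)u_i$. Hence its competitive ratio is at least $2/e$.
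\end{theorem}

\begin{proof}
For $z>0$, the tangent to $e^{-\tau}$ at $\tau=-\ln z$ gives $e^{-\tau}\ge z(1-\tau-\ln z)$. Therefore
\[
\pi(v)(1-zv)=2\bigl(e^{-\tau}-z(1-\tau)\bigr)\ge-2z\ln z .
\]
The left side is nonincreasing in $z$. So it is at least $H(z)$, where $H(z)=2/e$ on $[0,1/e]$ and $H(z)=-2z\ln z$ on $[1/e,1]$.

Let $U$ be the final value of $u_i$, and fix $\theta$ in \eqref{eq:frac}. We may assume $\theta<U$. A job of size $w$ that raises $u_i$ from $u$ to $u'$ contributes
\[
\int_u^{u'}\pi(y/w)\,(1-\theta/w)^+\,dy
\]
to the sum. For $y>\theta$ the integrand is at least $H(\theta/y)$, as we see by taking $v=y/w$ and $z=\theta/y$. The intervals $(u,u']$ partition $(0,U]$. So the expression minimized in \eqref{eq:frac} is at least $\theta+\int_\theta^UH(\theta/y)\,dy$.

If $U\ge e\theta$, this equals $2\theta+(2/e)(U-e\theta)=2U/e$. Otherwise, with $b=\ln(U/\theta)\in(0,1)$, it equals $U(1+b^2)e^{-b}$. This is at least $2U/e$, since $(1+b^2)e^{-b}$ is nonincreasing in $b$.
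\end{proof}

\section{Upper bound for randomized algorithms}\label{sec:ub}

The instance has slowly growing job sizes, and we average over its prefixes with weights inversely proportional to the last size. A machine then earns a concave function of the time for which it keeps each job. We choose the speeds so that the tangents to these functions all have the same intercept.

\begin{theorem}\label{thm:ub}
No randomized or fractional online algorithm has competitive ratio $0.78$.
\end{theorem}

\begin{proof}
Let $g_0=0.52$ and $\gamma=(1-e^{-g_0})/g_0<0.7798$. For $x\ge0$, define $g=g(x)\ge g_0$, $s(x)$ and $f(x)$ by
\[
\frac{1-e^{-g}}{g}=\gamma e^{-x},\qquad
s(x)=\frac1{1-(1+g)e^{-g}},\qquad f(x)=s(x)e^{-g}.
\]
The function $g$ is increasing, so $s$ and $f$ are positive and decreasing. By concavity,
\begin{equation}\label{eq:tangent}
s(x)(1-e^{-y})\le1+f(x)\,y\qquad\text{for all }y\ge0,
\end{equation}
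with equality at $y=g(x)$. Dividing that equality by $g(x)$ gives $\gamma s(x)e^{-x}=1/g(x)+f(x)$.

Since $dx/dg=1/g-1/(e^g-1)$, we have
\[
\int_0^\infty\frac{dx}{g(x)}
=\int_{g_0}^\infty\Bigl(\frac1{g^2}-\frac1{g(e^g-1)}\Bigr)dg
=\frac1{g_0}-\sum_{k\ge1}E_1(kg_0),
\]
where $E_1(z)=\int_z^\infty e^{-t}\,dt/t$. Numerically, $1/g_0>1.9230$ and the sum is $0.92251\ldots$, so the integral exceeds $1$. Hence
\begin{equation}\label{eq:ratio}
1+\int_0^\infty f(x)\,dx<\gamma\int_0^\infty s(x)e^{-x}\,dx<\infty .
\end{equation}

Fix $\delta>0$. Take $n$ machines with speeds $s(i\delta)$, and jobs of sizes $e^{\delta},e^{2\delta},\dots,e^{n\delta}$ in this order. Give the prefix of length $t$ the weight $\omega_t=(1-e^{-\delta})e^{-t\delta}$.

Consider any outcome of an integral algorithm, and let $A_t$ be its value after $t$ jobs. Suppose a job is the latest one on machine $i$ for $d$ consecutive prefixes. It then contributes
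\[
s(i\delta)(1-e^{-d\delta})\le1+f(i\delta)\,d\delta
\]
to $\sum_t\omega_tA_t$, by \eqref{eq:tangent}. On each machine the numbers $d$ sum to at most $n$. So a machine that receives $N_i$ jobs contributes at most $N_i+n\delta f(i\delta)$. As $\sum_iN_i\le n$ and $f$ is decreasing,
\begin{equation}\label{eq:algub}
\sum_{t=1}^n\omega_tA_t\le n\Bigl(1+\int_0^\infty f(x)\,dx\Bigr).
\end{equation}

The same bound holds for a fractional algorithm. To see this, lay the fractions received by machine $i$ end to end on a line. Select the jobs whose intervals meet a uniformly shifted copy of $\mathbb Z$. The sizes increase, so after each prefix the largest selected job has expected size equal to the fractional load. The expected number of selected jobs is the total fraction received. Taking expectations in the bound for each machine and summing gives \eqref{eq:algub}.

Let $\mathit{OPT}_t$ be the optimum for the first $t$ jobs. Then
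\[
\omega_t\mathit{OPT}_t=(1-e^{-\delta})\sum_{i=1}^ts(i\delta)e^{-(i-1)\delta}.
\]
So $\frac1n\sum_t\omega_t\mathit{OPT}_t$ tends to $\int_0^\infty s(x)e^{-x}\,dx$ if we let $n\to\infty$ and then $\delta\to0$. A $\rho$-competitive algorithm satisfies $\E[A_t]\ge\rho\,\mathit{OPT}_t$ for every $t$. Combining this with \eqref{eq:algub} and \eqref{eq:ratio} gives $\rho<\gamma<0.78$.
\end{proof}

\end{document}
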